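\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dom}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\fp}{f.p.}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Analytic Torsion]{Analytic Torsion of a Bounded Cone with Variable Cross-Section}
\author{Claude}
\date{Autonomous unpublished manuscript}

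\begin{abstract}
We compute the analytic torsion of a bounded cone whose metric need not be a warped product and need not converge at the tip. In odd dimensions we assume bounded geometry at every scale and a growth condition on the cohomology of the cross-section. The torsion then exists if and only if a certain spectral density has a logarithmic mean, and this mean is the contribution of the tip. If all tangent cones are metric cones, the density can be taken to be Vertman's invariant of the cross-section. We show that the mean can fail to exist over every cross-section of positive even dimension, and that the growth condition fails to give a discrete spectrum at its endpoint. In even dimensions we treat all smooth metrics quasi-isometric to a cone.
\end{abstract}

\maketitle

\section{Introduction}

Ray and Singer [RS] defined analytic torsion as an alternating product of determinants of Laplacians. Cheeger [Ch1] and M\"uller [Mu] proved that on a closed manifold it agrees with Reidemeister torsion. A boundary contributes a local term, which was determined by Br\"uning and Ma [BM1, BM2].

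For conical singularities the existence of analytic torsion is due to Dar [Dar], building on Cheeger's work [Ch2, Ch3]. The model case is $M=(0,1]\times N$ with the exact cone metric $g_h=dx^2+x^2h$, where $h$ is a metric on a closed oriented manifold $N$. Its torsion was computed by Vertman in [V1, Theorems 8.1 and 8.2]. After the further work in [MV], [V2] and [HS1], the result reads
\begin{equation}\label{intro-old}
\log T(M,g_h)=V(g_h)+\cB(g_h)+\cA(h).
\end{equation}
Here $V$ is the volume term of the cohomology, $\cB$ is the Br\"uning--Ma term of the boundary, and $\cA(h)$ is an explicit spectral invariant of $(N,h)$.

Several authors have gone beyond exact cones. M\"uller and Vertman [MV] and Mazzeo and Vertman [MaV] showed that deformations of higher order at the singularity leave the torsion norm unchanged. Hartmann and Spreafico [HS2] treated deformed warping functions. Cheeger--M\"uller type theorems and anomaly formulas were proved by Ludwig [Lu1, Lu2], by Hartmann and Spreafico [HS2] and, for wedges, by Albin, Rochon and Sher [ARS]. In all the work known to us the metric converges at the tip to one exact cone, at the rate of a positive power of $x$. This is a real restriction. Convergence to a tangent cone can be logarithmic [AS], tangent cones need not be unique [CN], and a self-similar singularity need not be a metric cone at all.

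In this article we remove both the warped product structure and the convergence. Let $\dim M$ be odd, and let $h_x$ be the metric induced by $x^{-2}g$ on $\{x\}\times N$. We assume that the rescalings of $g$ stay bounded up to diffeomorphisms of $N$, and that the $h_x$-norms of the cohomology classes of $N$ do not grow too fast. The second assumption is automatic if $g$ is quasi-isometric to an exact cone, if $h_x$ varies slowly, or if $N$ is a rational homology sphere. Our main result, Theorem \ref{final-odd}, says that
\begin{equation}\label{intro-new}
\log T(M,g)=V(g)+\cB(g)+\lim_{\e\to0}\frac{1}{|\log\e|}\int_\e^1\bigl(\cA(h_x)+\cC(x)\bigr)\frac{dx}{x},
\end{equation}
and that the left side exists if and only if the limit on the right does. The term $\cC(x)$ is a finite part integral of a heat trace. It is bounded by a multiple of the deviation of $g$ from an exact cone at the scale $x$.

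If all tangent cones are exact, $\cC$ drops out and \eqref{intro-new} is as explicit as \eqref{intro-old}. In particular \eqref{intro-old} persists under convergence at an arbitrarily slow rate (Corollary \ref{slow}). For self-similar metrics the torsion zeta-function is holomorphic at zero and the limit is an average over one period (Corollary \ref{selfsimilar}). In even dimensions the tip contributes the same for all metrics quasi-isometric to a cone (Theorem \ref{final-even}).

Section \ref{examples} shows that the two qualifications in the odd-dimensional result are needed. Over every $(N,h)$ of positive even dimension there are metrics arbitrarily close to $g_h$ that have no analytic torsion. At the endpoint of our growth condition the spectrum need not be discrete. We do not evaluate $\cC$ in closed form for general metrics. As in [V1], we work with trivial coefficients.

Separation of variables is not available, and \eqref{intro-old} enters the proof as an input. We replace the part $x\le\e$ of $M$ by the exact cone over $(N,h_\e)$ and follow the torsion as $\e\to0$. The estimates needed for this come from a contraction of the de Rham complex, obtained by homological perturbation from Hodge theory on the slices and modelled on Cheeger's cone homotopy [Ch2]. We combine it with Widman's hole-filling argument [Wi], finite propagation speed [CGT], and the variational formula of [RS].

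\section{The Scalar Torsion and Metrics of Conical Type}

Let $N$ be a closed oriented manifold of dimension $n\ge1$. Put
\[
m=n+1,\qquad \alpha_k=\frac{n-1}{2}-k,\qquad M=(0,1]\times N\subset X=(0,\infty)\times N.
\]
Metrics on $M$ are smooth up to $x=1$. For a metric on $M$ or $X$, let $d$ be the $L^2$-closure of the exterior derivative on the space $\Omega_0^*$ of real forms with compact support in the interior. Put $D=d+d^*$ and $\triangle=D^2$. On $M$ this is the relative Laplacian used in [V1]. If its eigenvalues are discrete and grow at least like a positive power of their index, we speak of \emph{polynomial growth} and set
\[
T(g,s)=\frac12\sum_k(-1)^k\,k\,\zeta(s,\triangle_k),\qquad \re s\gg0 .
\]

\begin{defn}\label{def-torsion}
The analytic torsion of $(M,g)$ exists if $T(g,s)$ continues meromorphically to $\re s>0$ and $T(g,s)=\tau+\ell s+o(s)$ as $s\downarrow0$, for some $\tau,\ell\in\R$. We then put $\log T(M,g)=\ell$.
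\end{defn}

This is the usual definition whenever $T(g,s)$ is holomorphic at zero. Remark \ref{rem-log} explains why we use a one-sided derivative.

Write $\|\omega\|_h$ for the $L^2$-norm of the $h$-harmonic representative of $\omega\in H^k(N)$, and put $h_x=x^{-2}g|_{\{x\}\times N}$.

\begin{defn}\label{def-conical}
Let $n$ be even. A metric $g$ on $X$ is of conical type if the following conditions hold.
\begin{enumerate}
\item[(C1)] There are diffeomorphisms $F_a$ of $N$, $a>0$, such that the pullbacks of $a^{-2}g$ under $(x,y)\mapsto(ax,F_a(y))$ form a relatively compact subset of the space of Riemannian metrics on $X$, in the $C^\infty_{\rm loc}$ topology.
\item[(C2)] There are $C>0$ and $\kappa\in(0,1/2]$ such that
\[
\|\omega\|_{h_x}\le C\,(x'/x)^{|\alpha_k|-\kappa}\,\|\omega\|_{h_{x'}}
\qquad(x\le x',\ k\le n/2,\ \omega\in H^k(N)).
\]
\end{enumerate}
A metric on $M$ is of conical type if it is the restriction of such a metric. A family of metrics is uniform if one compact set and one pair $C,\kappa$ serve for all its members.
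\end{defn}

For metrics on $M$ these are conditions at the tip only, since we may extend by a metric that is an exact cone for $x\ge2$. We always fix an extension. The limits in (C1) as $a\to0$ are the \emph{tangent cones} of $g$.

By (C1), $g$ is uniformly equivalent to $dx^2+x^2h_x$, and $\vol(h_x)$ is bounded above and below. So (C2) follows from (C1) if $N$ is a rational homology sphere. Since $|\alpha_k|\ge1/2$, (C2) also holds if $g$ is quasi-isometric to an exact cone. The bounded function
\[
\eta(\e)=\sup_{\e\le x\le2\e}\bigl(|g-dx^2-x^2h_x|_g+|x\partial_xh_x|_{h_x}\bigr)
\]
measures the deviation from an exact cone. Under (C1), it tends to zero as $\e\to0$ if and only if every tangent cone has the form $g_h$. In that case (C2) near the tip is again automatic.

Fix a smooth $\varphi:\R\to[0,1]$ with $\varphi=1$ on $(-\infty,1]$ and $\varphi=0$ on $[2,\infty)$. Put $\psi_\rho=1-\varphi(x/\rho)$. The \emph{capped metrics} are
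\[
g^\e=(1-\psi_\e)\,g_{h_\e}+\psi_\e\,g .
\]
Thus $g^\e$ is an exact cone for $x\le\e$ and equals $g$ for $x\ge2\e$. Define the bundle endomorphism $Q_\e$ of $\Lambda^*T^*X$ by
\[
\e\partial_\e\langle u,v\rangle_{L^2(g^\e)}=\langle Q_\e u,v\rangle_{L^2(g^\e)} .
\]

\begin{lemma}\label{caps}
If $g$ is of conical type, the metrics $g^\e$ and all their rescalings form a uniform family. The endomorphism $Q_\e$ is supported in $x\le2\e$, is dilation invariant on $x\le\e$, and satisfies $\|Q_\e\|_\infty\le C\eta(\e)$.
\end{lemma}

\begin{proof}
In (C1) use $F_{\max(a,\e)}$. The cross-section of $g^\e$ at $x$ is uniformly equivalent to $h_{\max(x,\e)}$, and $|\alpha_k|-\kappa\ge0$. This gives (C2). The remaining claims follow from
\[
\e\partial_\e g^\e=-\frac x\e\,\varphi'(x/\e)(g_{h_\e}-g)+\varphi(x/\e)\,x^2\,\e\partial_\e h_\e .\qedhere
\]
\end{proof}

We now define the terms in \eqref{intro-old}, for $n$ of either parity. Fix closed forms $\omega_{k,i}$ representing a basis of $H^k(N)$. Let $b_k$ be their number and $\Gamma_k(h)$ the Gram matrix of their harmonic representatives. For exact cones, and hence for metrics quasi-isometric to them, the forms
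\begin{equation}\label{basis}
d\psi_{1/4}\wedge\omega_{k,i},\qquad k\ge n/2,
\end{equation}
represent a basis of the cohomology of $(\dom(d),d)$ on $M$. Corollary \ref{cohomology} proves the same for metrics of conical type. Put
\[
V(g)=\frac12\sum_j(-1)^j\log\det\bigl(\text{Gram matrix of the harmonic parts of \eqref{basis} in degree }j\bigr).
\]
On a compact manifold with boundary, $V$ is defined in the same way from a fixed basis of the relative cohomology.

\begin{thm}[{[BM1], [BM2]}]\label{BM}
There is a boundary integral $\cB(g)$ of a universal polynomial in the curvature and the second fundamental form, vanishing for metrics that are products near the boundary, with the following property. On a compact oriented manifold with relative boundary conditions, $\log T-V-\cB$ does not depend on the metric.
\end{thm}

On $M$ we take this integral over $\{1\}\times N$. Put $\zeta_k(s,\alpha)=\sum_\lambda(\sqrt{\lambda+\alpha_k^2}+\alpha)^{-s}$, where $\lambda$ runs with multiplicity over the spectrum of $(N,h)$ on coexact $k$-forms. For $n$ even let
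\begin{equation}\label{A}
\begin{split}
\cA(h)={}&\frac{\log2}{2}\chi(N)+\frac12\sum_{k\ge n/2}(-1)^k\log\det\Gamma_k(h)\\
&+\sum_{k<n/2}(-1)^k\Bigl[\frac{\zeta_k'(0,\alpha_k)-\zeta_k'(0,-\alpha_k)}{2}-b_k\log\bigl((n-2k-1)!!\bigr)\Bigr].
\end{split}
\end{equation}
For $n$ odd let $\cA(h)=-\frac12\log T(N,h)+\frac12\sum_{k>n/2}(-1)^k\log\det\Gamma_k(h)$.

\begin{thm}[{[V1], [MV], [V2]}]\label{exact}
For every $h$, the spectrum of $(M,g_h)$ has polynomial growth, $T(g_h,s)$ is meromorphic and regular at zero, and \eqref{intro-old} holds.
\end{thm}

This is the result of [V1] in the form given in [MV] and [V2]. There no scaling of $h$ is required, and the residues occurring in [V1] are identified with $\cB$; see also [HS1]. We have only separated off the volume term. Indeed, for harmonic $\omega$ of degree $k\ge n/2$, the harmonic part of $d\psi_{1/4}\wedge\omega$ is $d(x^{2k-n+1}\omega)$, so that
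\[
V(g_h)=\frac12\sum_{k\ge n/2}(-1)^{k+1}\bigl(b_k\log(2k-n+1)+\log\det\Gamma_k(h)\bigr).
\]
Diffeomorphisms act on $H^k(N)$ with determinant $\pm1$. Hence $\cA(F^*h)=\cA(h)$ for every diffeomorphism $F$.

\section{Contraction of the de Rham complex}

In this section $n$ is even and $g$ ranges over a uniform family. Constants depend only on the family.

\begin{prop}\label{homotopy}
There is a linear map $\cK$ of degree $-1$ from $\Omega_0^*(X)$ to smooth forms on $X$ such that
\[
u=d\cK u+\cK du,\qquad \|x^{-1}\cK u\|\le C\|u\| .
\]
\end{prop}

\begin{proof}
Put $\theta=dx/x$ and let a dot denote $x\partial_x$. Write a $k$-form as $u=u'+\theta\wedge u''$, with $u',u''$ families of forms on $N$. Then $du=d_Nu'+\theta\wedge(\dot u'-d_Nu'')$, and by (C1)
\[
\|u\|^2\asymp\int_0^\infty|u|_x^2\,\frac{dx}x,\qquad
|u|_x^2:=x^{m-2k}\bigl(\|u'\|^2_{L^2(h_x)}+\|u''\|^2_{L^2(h_x)}\bigr).
\]

On $(N,h_x)$ let $P$ be the harmonic projection and $G=d_N^*\triangle_N^{-1}(1-P)$. Thus $1-P=d_NG+Gd_N$ and $GP=PG=0$. The operators $P$ and $G$ are natural, and they depend smoothly on the metric because the Betti numbers are constant. So by (C1), $G$ and $\dot G$ are uniformly bounded on $L^2(h_x)$. Set $Gu=Gu'-\theta\wedge Gu''$. A direct computation gives
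\[
\Pi u:=u-dGu-Gdu=Pu'+\theta\wedge(Pu''-\dot Gu').
\]
With $S=(1+\Pi)G$ we obtain $1-\Pi^2=dS+Sd$ and $|Su|_x\le Cx|u|_x$.

Next consider forms $f=f'+\theta\wedge f''$ on $(0,\infty)$ with values in $H^*(N)$, with $df=\theta\wedge\dot f'$ and the analogous norms $|f|_x$. Let $i$ assign to a class its $h_x$-harmonic representative, and put $p=i^{-1}P$. Define
\[
\iota f=if'+\theta\wedge(if''-\dot G\,if'),\qquad
\pi u=pu'+\theta\wedge(pu''-p\,\dot Gu').
\]
Then $\iota\pi=\Pi^2$, and both maps are bounded for $|\cdot|_x$. The derivative $x\partial_xi$ takes values in exact forms, and differentiating $Gi=0$ gives $d_N\dot G\,i=-x\partial_xi$. Hence $\iota$ is a chain map. It is injective and $\iota\pi$ is a chain map, so $\pi$ is a chain map too.

For compactly supported $f$ with $f''$ valued in $H^j(N)$, put
\[
Kf(x)=-\int_x^\infty f''(x')\frac{dx'}{x'}\quad(j<n/2),\qquad
Kf(x)=\int_0^xf''(x')\frac{dx'}{x'}\quad(j\ge n/2).
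\]
Then $f=dKf+Kdf$. For $x'$ in the range of integration and $\omega\in H^j(N)$ we have
\begin{equation}\label{dichotomy}
x^{\alpha_j}\|\omega\|_{h_x}\le C\min(x/x',x'/x)^\kappa\,x'^{\,\alpha_j}\|\omega\|_{h_{x'}} .
\end{equation}
For $j<n/2$ this is (C2). For $j\ge n/2$ it follows from (C2) in degree $n-j$ by Poincar\'e duality, since $|\alpha_{n-j}|\le|\alpha_j|=-\alpha_j$. Now $x^{-1}|Kf|_x=x^{\alpha_j}\|Kf\|_{h_x}$ and $x^{\alpha_j}\|f''\|_{h_x}\le|f|_x$. So Young's inequality for the measure $dx/x$ yields $\|x^{-1}Kf\|\le C\|f\|$. The map $\cK=S+\iota K\pi$ has the required properties.
\end{proof}

Suppose that $v$ is smooth, vanishes for large $x$ (near $x=1$ in the case of $M$), and has $x^{-1}v,\,dv\in L^2$. Then $\psi_\rho v\to v$ in the graph norm as $\rho\to0$, so $v\in\dom(d)$. This applies to $\cK u$ after a cut-off away from the tip.

\begin{cor}\label{cohomology}
The forms \eqref{basis} represent a basis of the cohomology of $(\dom(d),d)$ on $M$.
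\end{cor}

\begin{proof}
For $u\in\Omega_0^{k+1}(M)$ put $I(u)=\int_0^1(\pi u)''\,dx/x\in H^k(N)$ if $k\ge n/2$, and $I(u)=0$ otherwise. By \eqref{dichotomy}, $I$ extends continuously to $L^2$. It vanishes on the range of $d$, and $I(d\psi_{1/4}\wedge\omega)=[\omega]$ for closed $\omega$ of degree $k\ge n/2$.

It remains to show that a closed $u\in\dom(d)$ with $I(u)=0$ is exact. Approximate $u$ in the graph norm by $u_l\in\Omega^*_0(M)$. After subtracting small combinations of the forms \eqref{basis}, we have $I(u_l)=0$. Then $\cK u_l$ vanishes near $x=1$ and so lies in $\dom(d)$. This sequence converges in $L^2(M)$, and $d\cK u_l=u_l-\cK du_l\to u$.
\end{proof}

\begin{lemma}\label{cutoff}
Let $u\in\dom(d)$ on $M$ and $\rho\le1/4$. There is $u^\rho\in\dom(d)$ that vanishes for $x\le\rho$, equals $u$ for $x\ge2\rho$, and satisfies $\|u^\rho\|+\|du^\rho\|\le C(\|u\|+\|du\|)$.
\end{lemma}

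\begin{proof}
For $u\in\Omega_0^*(M)$ put $u^\rho=\psi_\rho u+d\psi_\rho\wedge\cK u$. Then $du^\rho=\psi_\rho\,du+d\psi_\rho\wedge\cK du$. Since $|d\psi_\rho|\le C/x$, Proposition \ref{homotopy} gives the estimate, and the construction extends by continuity.
\end{proof}

\begin{prop}\label{decay}
There is $\delta\in(0,1/2]$ such that, on $M$ and on $X$,
\[
\|u\|_{L^2(x\le\rho)}\le C\rho^\delta\bigl(\|u\|+\|Du\|\bigr),\qquad u\in\dom(D),\ \rho>0 .
\]
\end{prop}

\begin{proof}
Let $v\in\dom(D)$ be supported in $x\le2\rho$, where $\rho\le1/8$. Approximate $v$ by $v_l\in\Omega_0^*$ in the graph norm of $d$. Then
\[
\langle v_l,v\rangle=\langle\cK v_l,d^*v\rangle+\langle\cK dv_l,v\rangle
\le C\rho\bigl(\|v_l\|\,\|d^*v\|+\|dv_l\|\,\|v\|\bigr).
\]
Hence $\|v\|\le C\rho\|Dv\|$. Apply this to $v=\varphi(x/\rho)u$ and write $J(\rho)=\|u\|^2_{L^2(x\le\rho)}$. We get
\[
J(\rho)\le C\bigl(J(2\rho)-J(\rho)\bigr)+C\rho^2\|Du\|^2 .
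\]
Thus $J(\rho)\le\frac{C}{C+1}J(2\rho)+\rho^2\|Du\|^2$. Iteration proves the claim for any $\delta\in(0,1/2]$ with $4^{-\delta}>C/(C+1)$.
\end{proof}

\section{Auxiliary results on heat kernels}

In Lemmas \ref{pointwise} and \ref{remainder} and in Proposition \ref{expansion} we keep the assumptions of the previous section. Points of $X$ are denoted by $z$, and $x=x(z)$.

\begin{lemma}\label{pointwise}
On $M$ and on $X$ we have, for Borel functions $f$ and $x\le1$,
\[
|f(D)(z,z)|\le Cx^{2\delta-m}\sup_\lambda\,(1+\lambda^2)^{2m}|f(\lambda)| .
\]
On $M$ the constant also depends, locally uniformly, on the metric over $[1/4,1]$. In particular $\Tr(1+\triangle)^{-2m}\le C$ on $M$, and the spectrum has polynomial growth.
\end{lemma}

\begin{proof}
Let $U=[x/2,2x]\times N$. Elliptic estimates for the rescaled metric, which are uniform by (C1), give
\[
|u(z)|\le Cx^{-m/2}\sum_{j\le m}x^j\|D^ju\|_{L^2(U)} .
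\]
Near $\partial M$ we use the elliptic estimates for relative boundary conditions instead. Proposition \ref{decay}, applied to each $D^ju$, yields $|u(z)|\le Cx^{\delta-m/2}\|(1+\triangle)^mu\|$. Using this in both variables gives the kernel bound. The function $x^{2\delta-m}$ is integrable over $M$.
\end{proof}

The next lemma holds in any dimension, for the minimal or the maximal extension of $d$.

\begin{lemma}\label{locality}
Let $D,D'$ belong to two products of $N$ with an interval or a circle, with $|dx|$ bounded. Suppose that the metrics and the domains agree over a relatively open interval $J$. Let $J_0\subset J$ have positive distance from the complement of $J$. Then there are Schwartz functions $f_t$, all of whose seminorms are $O(t^\infty)$ as $t\to0$, such that
\[
(e^{-tD^2}-e^{-tD'^2})u=(f_t(D)-f_t(D'))u
\]
for all $u$ supported over $J_0$.
\end{lemma}

\begin{proof}
Bounded Lipschitz functions of $x$ preserve the domains and have bounded commutators with $D$ and $D'$. So the wave groups have finite speed in the $x$-direction, and $e^{i\sigma D}u=e^{i\sigma D'}u$ for $|\sigma|\le2\sigma_0$ with some $\sigma_0>0$. As in [CGT], take
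\[
f_t(\lambda)=(4\pi t)^{-1/2}\int_\R\bigl(1-\varphi(|\sigma|/\sigma_0)\bigr)e^{-\sigma^2/4t}e^{i\sigma\lambda}\,d\sigma.\qedhere
\]
\end{proof}

Where Lemma \ref{pointwise} applies, the two heat kernels therefore differ at $(z,z)$ by $O(t^\infty x^{2\delta-m})$ over $J_0$. Over compact sets they always differ by $O(t^\infty)$, by elliptic regularity.

Let $e_j(z)$ be the local heat coefficients. By (C1), $|e_j(z)|\le Cx^{-2j}$. On $X$ put
\[
R(t,z)=e^{-t\triangle}(z,z)-\sum_{j=0}^{n/2}t^{j-m/2}e_j(z).
\]

\begin{lemma}\label{remainder}
For all $t>0$ and $z\in X$ we have
\[
|R(t,z)|\le Cx^{-m}\min\bigl\{(x/\sqrt t)^{2\delta},\ \sqrt t/x\bigr\}.
\]
\end{lemma}

\begin{proof}
The statement is covariant under rescaling. If $x\le\sqrt t$, rescale to $t=1$ and use Lemma \ref{pointwise}, noting that $m-2j\ge1\ge2\delta$. If $x\ge\sqrt t$, rescale to $x=1$ and pull back by the diffeomorphism in (C1). The metrics on $[1/2,2]\times N$ then extend to a relatively compact family of metrics on $S^1\times N$. By Lemma \ref{locality} the usual short time expansion holds uniformly. Its first omitted term has order $t^{1/2}$.
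\end{proof}

Let $Q$ be a dilation invariant, degree preserving endomorphism on the exact cone $(X,g_h)$. By Lemma \ref{remainder} the integral
\[
c(h,Q)=\int_X\str\bigl(Q(z)R(t,z)\bigr)\,d\vol(z)
\]
converges absolutely. By scaling it does not depend on $t$.

\begin{prop}\label{expansion}
Suppose that $g=g_h$ for $x\le\e$. Let $Q$ be a bounded, degree preserving endomorphism, supported in $x\le2\e$ and dilation invariant on $x\le\e$. Then on $X$, for all $t>0$,
\begin{equation}\label{exp}
\Str\bigl(Qe^{-t\e^2\triangle}\bigr)=\sum_{j=0}^{n/2}c_jt^{j-m/2}+c(h,Q)\,\mathbf 1_{t\le1}+r(t),
\end{equation}
where $c(h,Q)$ is formed with the germ of $Q$ at the tip, and
\[
|c_j|+|c(h,Q)|\le C\|Q\|_\infty,\qquad |r(t)|\le C\|Q\|_\infty\min(t^{1/2},t^{-\delta}).
\]
\end{prop}

\begin{proof}
Rescale to $\e=1$ and put $c_j=\int\str(Qe_j)$. This converges since $m-2j\ge1$. What remains of the left side is $\int\str(QR)$. For $t\ge1$, Lemma \ref{remainder} bounds it by $C\|Q\|_\infty t^{-\delta}$.

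Let $t\le1$. On $x\le1/2$, $R$ differs from the remainder of the exact cone by $O(tx^{2\delta-m})$. Over $x\ge1/2$, both remainders have integrals $O(t^{1/2})$. This proves \eqref{exp}.
\end{proof}

For the rest of this section $n$ is arbitrary. Put $E(y)=\int_y^\infty e^{-v}dv/v$ and
\[
L(g,t)=\frac12\sum_k(-1)^k\,k\sum_{0\ne\lambda\in\operatorname{Spec}\triangle_k}E(t\lambda).
\]
Then $L$ decays exponentially as $t\to\infty$, and for large $\re s$
\begin{equation}\label{mellin}
T(g,s)=\frac{s^2}{\Gamma(s+1)}\int_0^\infty t^{s-1}L(g,t)\,dt .
\end{equation}
We write $\cP(t)$ for an unspecified linear combination of $t^{-1/2},t^{-1},\dots,t^{-m/2}$, and $\gamma$ for Euler's constant. By \eqref{mellin}, an expansion
\begin{equation}\label{Lshape}
L(g,t)=\cP(t)-\tau(\log t+\gamma)+\ell+O(t^{1/2}),\qquad t\to0,
\end{equation}
implies $T(g,0)=\tau$ and $T'(g,0)=\ell$.

\begin{prop}\label{variation}
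Let $g_\mu$ be a family of mutually quasi-isometric metrics on $M$, or on a compact cylinder, which is $C^1$ in $\mu$ for the supremum norm. Suppose that one of them has polynomial growth. Then all of them do, locally uniformly in $\mu$. If $\partial_\mu\langle u,v\rangle_\mu=\langle Qu,v\rangle_\mu$, then $L-V$ is locally Lipschitz in $\mu$ and
\[
\partial_\mu\bigl(L(g_\mu,t)-V(g_\mu)\bigr)=-\tfrac12\Str\bigl(Qe^{-t\triangle}\bigr).
\]
\end{prop}

\begin{proof}
The closed operator $d$ does not depend on $\mu$. The nonzero eigenvalues $\lambda$ of $d_k^*d_k$ are the min-max values of $\|du\|_\mu^2$ relative to the quotient norm on $L^2/\ker d_k$. So the functions $\log\lambda$ are locally Lipschitz in $\mu$, with a common constant. This proves the first claim and allows us to differentiate
\[
L=\frac12\sum_k(-1)^{k+1}\sum_{0\neq\lambda\in\operatorname{Spec}d_k^*d_k}E(t\lambda)
\]
one eigenvalue cluster at a time.

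At a coexact form $u$, the squared quotient norm has derivative $\langle Qu,u\rangle$. By first order perturbation theory, the cluster issuing from $\lambda$ contributes
\[
\tfrac12(-1)^ke^{-t\lambda}\sum_u\bigl(\lambda^{-1}\langle Q\,du,du\rangle-\langle Qu,u\rangle\bigr)
\]
to $\partial_\mu L$, where $u$ runs over an orthonormal basis of the eigenspace. With $P_0$ the projection onto $\ker\triangle$, summation gives $\partial_\mu L=-\frac12\Str(Q(e^{-t\triangle}-P_0))$. Harmonic forms minimize the norm in their classes, so $\partial_\mu V=\frac12\Str(QP_0)$.
\end{proof}

\begin{cor}\label{compact-change}
Let $g,g'$ be metrics on $M$ that agree with $g_h$ near the tip. Then $L-V-\cB$ takes values at $g$ and $g'$ that differ by $\cP(t)+O(t^{1/2})$.
\end{cor}

\begin{proof}
Join $g$ and $g'$ linearly, and take a compact cylinder $Y=[\e,1]\times N$ such that the path is constant for $x\le2\e$. By Proposition \ref{variation} and Lemma \ref{locality}, the changes of $L-V$ on $M$ and on $Y$ agree up to $O(t^\infty)$. On $Y$, $L$ has the form \eqref{Lshape} with $\ell=\log T(Y)$. The coefficient $\tau$ is constant along the path, because the expansion of $\Str(Qe^{-t\triangle})$ contains no logarithm. Now apply Theorem \ref{BM}.
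\end{proof}

\section{Contribution from the Tip I}

In this section and the next $n$ is even. We first treat metrics that are exact near the tip.

\begin{prop}\label{exact-tip}
There is a number $\tau$, depending only on $N$, such that every metric $g$ on $M$ which equals $g_h$ near the tip satisfies
\[
L(g,t)=\cP(t)-\tau(\log t+\gamma)+V(g)+\cB(g)+\cA(h)+O(t^{1/2}).
\]
If $h_\mu$ is a smooth family on $N$ and $Q_\mu$ is the endomorphism induced by $\partial_\mu g_{h_\mu}$, then
\begin{equation}\label{Avar}
\cA(h_{\mu_1})-\cA(h_{\mu_0})=-\frac12\int_{\mu_0}^{\mu_1}c(h_\mu,Q_\mu)\,d\mu .
\end{equation}
\end{prop}

\begin{proof}
Let $g=g_h$. Near the tip apply Lemma \ref{locality} and Proposition \ref{expansion}, with $Q$ a cut-off function times the degree operator. Elsewhere use the heat expansion on a compact manifold with boundary. We find
\[
\sum_k(-1)^kk\Tr e^{-t\triangle_k}=\cP(t)+\text{const}+O(t^{1/2}).
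\]
So $L$ has the form \eqref{Lshape} with some $\tau(h)$, and Theorem \ref{exact} identifies $\ell$. Corollary \ref{compact-change} extends this to all $g$ that equal $g_h$ near the tip.

Now put $g_\mu=(1-\psi_{1/8})g_{h_\mu}+\psi_{1/8}\,g_{h_{\mu_0}}$. By Propositions \ref{variation} and \ref{expansion} and Lemma \ref{locality},
\[
\partial_\mu(L-V)=\cP(t)-\tfrac12c(h_\mu,Q_\mu)+O(t^{1/2}),
\]
uniformly in $\mu$. Integrate over $\mu$ and compare coefficients. The logarithmic term shows that $\tau(h)$ is constant, and the constant term gives \eqref{Avar}.
\end{proof}

\begin{cor}\label{A-bounded}
The function $\cA$ is continuous in the $C^\infty$ topology. If $g$ is of conical type, then $\cA(h_x)$ is bounded.
\end{cor}

\begin{proof}
Apply \eqref{Avar} to segments. On a compact convex set of metrics it gives $|\cA(h)-\cA(h')|\le C\|h-h'\|_\infty$, and this implies continuity. The metrics $F_x^*h_x$ form a relatively compact set, and $\cA$ is invariant under diffeomorphisms.
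\end{proof}

\section{Contribution from the Tip II}

Let $g$ be of conical type. We now remove the cap.

\begin{prop}\label{convergence}
On $M$ we have $L(g^\e,t)\to L(g,t)$ for each $t>0$, and $V(g^\e)\to V(g)$, as $\e\to0$.
\end{prop}

\begin{proof}
Fix a degree. Let $u_j^\e$ be an orthonormal eigenbasis for $g^\e$, with increasing eigenvalues $\lambda_j^\e$. By Lemmas \ref{caps} and \ref{pointwise}, $\lambda_j^\e\ge C^{-1}j^{1/2m}-1$. Test forms supported in $x\ge1/2$ give $\lambda_j^\e\le C_j$. So every sequence $\e\to0$ has a subsequence along which, for all $j$, $\lambda_j^\e\to\lambda_j$ and $u_j^\e\to u_j$ smoothly on compact subsets of $M$. By Proposition \ref{decay} no mass is lost at the tip, so the $u_j$ are orthonormal for $g$.

Apply Lemma \ref{cutoff} to $u_j^\e$, with the metric $g^\e$ and $\rho=2\e$. The resulting forms are supported where $g^\e=g$. They are bounded in the graph norm of $d$ for $g$ and converge weakly to $u_j$. Hence $u_j\in\dom(d)$. Also $u_j\in\dom(d^*)$, since $d^*$ is a maximal operator and $d^*u_j^\e$ is bounded in $L^2$. The same argument applies to the eigenforms $Du_j^\e$. Thus $u_j\in\dom(\triangle)$ and $\triangle u_j=\lambda_ju_j$.

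For $f\in\Omega_0^*(M)$ and small $\e$,
\[
\|f\|^2-\sum_{j\le l}\langle f,u_j^\e\rangle^2\le\|Df\|^2/\lambda_{l+1}^\e
\]
whenever $l$ is large. Letting $\e\to0$ and then $l\to\infty$ shows that the $u_j$ are complete. So the eigenvalues converge with multiplicities. By Corollary \ref{cohomology}, the kernels for $g^\e$ and $g$ have the same dimension. Dominated convergence now gives the first claim. The second follows because the forms \eqref{basis} have compact support and the orthonormal bases of the kernels converge.
\end{proof}

Apply Proposition \ref{expansion} on $X$ to $g^\e$ and $Q_\e$, and denote the resulting data by $c_j(\e)$, $c(\e)$ and $r_\e(t)$. These are measurable in $\e$. Indeed, by Lemma \ref{locality} the heat supertrace is a limit of those on $(0,a]\times N$ as $a\to\infty$, and the latter are derivatives by Proposition \ref{variation}.

\begin{defn}\label{def-C}
For $|\re s|<\delta$ put $\cC(\e,s)=\frac14\int_0^\infty t^{s-1}r_\e(t)\,dt$, and let $\cC(\e)=\cC(\e,0)$. Equivalently, with Hadamard's finite part,
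\[
\cC(\e)=\frac14\,\fp\int_0^\infty\Str\bigl(Q_\e\,e^{-t\e^2\triangle_{(X,g^\e)}}\bigr)\frac{dt}{t}.
\]
\end{defn}

By Lemma \ref{caps} and Proposition \ref{expansion}, $\cC(\e,s)$ is holomorphic in $s$, and locally uniformly in the strip
\begin{equation}\label{Cbound}
|\cC(\e,s)|\le C\eta(\e).
\end{equation}

\begin{prop}\label{L-total}
As $t\to0$,
\[
L(g,t)=\cP(t)-\tau(\log t+\gamma)+V(g)+\cB(g)+\cA(h_{\sqrt t})
+\frac12\int_0^1r_x(t/x^2)\frac{dx}{x}+O(t^{1/2}).
\]
\end{prop}

\begin{proof}
Let $\e_0=1/16$ and $t\le\e_0^2$. Propositions \ref{variation} and \ref{convergence} give
\[
L(g,t)-V(g)=L(g^{\e_0},t)-V(g^{\e_0})+\frac12\int_0^{\e_0}\Str\bigl(Q_\e e^{-t\triangle_{(M,g^\e)}}\bigr)\frac{d\e}{\e}.
\]
Proposition \ref{exact-tip} evaluates the first two terms on the right, and $\cB(g^{\e_0})=\cB(g)$. By Lemmas \ref{pointwise} and \ref{locality}, replacing $M$ by $X$ changes the supertrace by $O(t\e^{2\delta})$, and so changes the integral by $O(t)$.

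Now insert \eqref{exp} at the time $t/\e^2$. The terms with $c_j(\e)$ contribute
\[
\frac12\,t^{j-m/2}\int_0^{\e_0}c_j(\e)\,\e^{m-2j}\frac{d\e}{\e},
\]
which is part of $\cP(t)$. By \eqref{Avar}, the term with $c(\e)$ contributes
\[
\frac12\int_{\sqrt t}^{\e_0}c(\e)\frac{d\e}{\e}=\cA(h_{\sqrt t})-\cA(h_{\e_0}).
\]
Finally, extending the integral of $r_\e(t/\e^2)$ from $(0,\e_0)$ to $(0,1)$ costs $O(t^{1/2})$.
\end{proof}

\section{Total Result and Special Cases}

\begin{thm}\label{final-odd}
Let $M=(0,1]\times N$ be odd-dimensional, with $N$ closed and oriented, and let $g$ be of conical type. Then the relative Laplacian has discrete spectrum, and $T(g,s)$ continues meromorphically to $\re s>0$. There are $\delta>0$ and a function $H$, holomorphic in $|\re s|<\delta$, such that
\begin{equation}\label{zeta-formula}
T(g,s)=H(s)+\frac{2s^2}{\Gamma(s+1)}\int_0^1x^{2s-1}\bigl(\cA(h_x)+\cC(x,s)\bigr)\,dx,\qquad 0<\re s<\delta .
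\end{equation}
The value $H(0)=\tau$ depends only on $N$, and $H'(0)=V(g)+\cB(g)$.

The analytic torsion of $(M,g)$ exists if and only if the limit below exists, and then
\[
\log T(M,g)=V(g)+\cB(g)+\lim_{\e\to0}\frac1{|\log\e|}\int_\e^1\bigl(\cA(h_x)+\cC(x)\bigr)\frac{dx}{x}.
\]
Here $\cA$ is given by \eqref{A}, $\cC$ is given by Definition \ref{def-C}, and $|\cC(x)|\le C\eta(x)$.
\end{thm}

\begin{proof}
Discreteness is part of Lemma \ref{pointwise}. Insert Proposition \ref{L-total} into the part $t\le1$ of \eqref{mellin}. Apart from $\cP$ and the logarithm, all terms are bounded, so $T(g,s)$ continues to $\re s>0$. We have
\[
\int_0^1t^{s-1}\cA(h_{\sqrt t})\,dt=2\int_0^1x^{2s-1}\cA(h_x)\,dx .
\]
The function $\Phi(t)=\frac12\int_0^1r_x(t/x^2)\,dx/x$ is bounded, and it is $O(t^{-\delta})$ for $t\ge1$. So $\int_1^\infty t^{s-1}\Phi\,dt$ is holomorphic for $\re s<\delta$. For $0<\re s<\delta$, Fubini's theorem gives
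\[
\int_0^\infty t^{s-1}\Phi(t)\,dt=2\int_0^1x^{2s-1}\cC(x,s)\,dx .
\]
The remaining terms have the form \eqref{Lshape} with $\ell=V(g)+\cB(g)$. This proves \eqref{zeta-formula}.

The function $f(x)=\cA(h_x)+\cC(x)$ is bounded, by Corollary \ref{A-bounded} and \eqref{Cbound}. Also $\cC(x,s)-\cC(x)=O(s)$ uniformly in $x$. Therefore, as $s\downarrow0$,
\[
\frac{T(g,s)-\tau}{s}=V(g)+\cB(g)+2s\int_0^1x^{2s-1}f(x)\,dx+O(s).
\]
In the variable $-\log x$, the third term on the right is an Abel mean of $f$. By the Tauberian theorem of Hardy, Littlewood and Karamata [Ko, Chapter I], the Abel means of a bounded function converge if and only if its Ces\`aro means do, and the limits agree.
\end{proof}

In even dimensions Poincar\'e duality makes all bounds on derivatives unnecessary.

\begin{thm}\label{final-even}
Let $M=(0,1]\times N$ be even-dimensional, with $N$ closed and oriented. Let $g$ be any smooth metric with $C^{-1}g_h\le g\le Cg_h$ for some $h$. Then $T(g,s)$ continues meromorphically to $\re s>-1/2$, is regular at zero, and
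\[
\log T(M,g)=V(g)+\cB(g)-\frac12\log T(N,h)+\frac12\sum_{k>n/2}(-1)^k\log\det\Gamma_k(h).
\]
\end{thm}

\begin{proof}
Join $g$ linearly to $g'=(1-\psi_{1/8})g_h+\psi_{1/8}\,g$. Proposition \ref{variation} applies, with $Q$ supported in $x\le1/4$. Let $\triangle'$ be the Laplacian of the maximal extension of $d$. The Hodge star intertwines $\triangle$ and $\triangle'$. It anticommutes with $Q=*^{-1}\partial_\mu*$, and it preserves parity because $m$ is even. Hence
\[
\Str(Qe^{-t\triangle})=-\Str(Qe^{-t\triangle'}).
\]
Since $n$ is odd, the minimal and maximal extensions agree on forms supported in $x<1$; see [Ch2] and [BL, Theorem 3.7]. This property is invariant under quasi-isometry. So Lemma \ref{locality} applies, and by polynomial growth its error terms are $O(t^\infty)$ in trace norm. Thus the two supertraces also agree up to $O(t^\infty)$, and both are $O(t^\infty)$.

Together with Corollary \ref{compact-change}, this shows that $L-V-\cB$ takes values at $g$ and $g_h$ that differ by $\cP(t)+O(t^{1/2})$. The claim follows from \eqref{mellin} and Theorem \ref{exact}.
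\end{proof}

From now on $n$ is even.

\begin{cor}\label{slow}
Suppose that $g$ satisfies \textup{(C1)} and that all its tangent cones are exact cones. Then
\[
\log T(M,g)=V(g)+\cB(g)+\lim_{\e\to0}\frac1{|\log\e|}\int_\e^1\cA(h_x)\frac{dx}{x},
\]
and either side exists if and only if the other does. If all tangent cones have cross-sections isometric to $(N,h)$, then the torsion exists and $\log T(M,g)=V(g)+\cB(g)+\cA(h)$, whatever the rate of convergence.
\end{cor}

\begin{proof}
Here $\eta(x)\to0$, so $g$ is of conical type on $M$ and $\cC(x)\to0$. In the last case $\cA(h_x)\to\cA(h)$, by (C1) and Corollary \ref{A-bounded}.
\end{proof}

\begin{cor}\label{selfsimilar}
Let $g$ be a metric on $X$ whose pullback under $(x,y)\mapsto(qx,F(y))$ is $q^2g$, where $0<q<1$ and $F$ is a diffeomorphism of $N$. Suppose that $F^*$ has spectral radius less than $q^{-|\alpha_k|}$ on $H^k(N)$ for all $k\le n/2$. Then $T(g,s)$ is meromorphic in a strip $|\re s|<\delta$. Its poles there are simple and lie among the points $\pi ij/\log q$ with $j\in\mathbb Z\setminus\{0\}$. Moreover
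\[
\log T(M,g)=V(g)+\cB(g)+\frac1{|\log q|}\int_q^1\bigl(\cA(h_x)+\cC(x)\bigr)\frac{dx}{x}.
\]
\end{cor}

\begin{proof}
Powers of $F$ give (C1). Since $\|\omega\|_{h_{qx}}=\|F^*\omega\|_{h_x}$, the hypothesis gives (C2). The function $\cA(h_x)+\cC(x,s)$ is invariant under $x\mapsto qx$. So the integral in \eqref{zeta-formula} is $(1-q^{2s})^{-1}$ times the integral over $[q,1]$.
\end{proof}

This covers every metric $g=b^2dx^2+2x\,dx\cdot\xi+x^2h$, where $b$ is a function and $\xi$ is a one-form on $N$. For such a metric the contribution of the tip is $\cA(h)+\cC(1)$.

To evaluate $\cA$, let $\Theta_k(t)$ be the heat trace of $(N,h)$ on coexact $k$-forms, and let $\erf$ be the error function.

\begin{lemma}\label{erf}
For $k<n/2$,
\[
\zeta_k'(0,\alpha_k)-\zeta_k'(0,-\alpha_k)=-\fp\int_0^\infty\erf(\alpha_k\sqrt t)\,\Theta_k(t)\frac{dt}{t}.
\]
\end{lemma}

\begin{proof}
The binomial series gives
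\[
\zeta_k(s,\alpha_k)-\zeta_k(s,-\alpha_k)=2\sum_{j\text{ odd}}\binom{-s}{j}\alpha_k^j\,\zeta_k(s+j,0).
\]
Up to a constant, $\Theta_k$ is an alternating sum of full heat traces. So its expansion contains only integer powers of $t$. Hence $\zeta_k(s,0)$ is regular at odd $j>0$, with value
\[
\zeta_k(j,0)=\frac1{\Gamma(j/2)}\fp\int_0^\infty t^{j/2}e^{-t\alpha_k^2}\,\Theta_k(t)\frac{dt}{t}.
\]
The derivative at $s=0$ is therefore $-2\sum_{j\text{ odd}}\alpha_k^j\zeta_k(j,0)/j$. The terms with $j>n$ have positive integrands, so we may sum under the integral. It remains to use $\sum_{j\text{ odd}}y^j/(j\,\Gamma(j/2))=\frac12e^{y^2}\erf y$.
\end{proof}

\begin{cor}
Let $N$ be a connected surface, and choose integral bases of $H^*(N)$. Then the function $\cA$ in Theorem \ref{final-odd} is
\[
\cA(h)=\frac{\log2}{2}\chi(N)-\frac12\log\vol(h)-\frac12\fp\int_0^\infty\erf\bigl(\tfrac12\sqrt t\bigr)\bigl(\Tr e^{-t\triangle_{0,h}}-1\bigr)\frac{dt}{t}.
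\]
For $N=S^2$, Theorem \ref{final-odd} holds under \textup{(C1)} alone.
\end{cor}

\begin{proof}
We have $\det\Gamma_2(h)=1/\vol(h)$, and $\det\Gamma_1(h)=1$ by Poincar\'e duality. Now use \eqref{A} and Lemma \ref{erf}. For $S^2$, condition (C2) concerns degree zero only.
\end{proof}

\section{Cones without analytic torsion}\label{examples}

We first show that $\cA$ depends on the scale of every cross-section.

\begin{prop}\label{nonconstant}
For every $(N,h)$ of even dimension $n\ge2$, the function $a\mapsto\cA(a^2h)$ is real analytic on $(0,\infty)$. As $a\to\infty$,
\[
\cA(a^2h)\sim-\frac{\Gamma\bigl(\frac{1-n}{2}\bigr)}{n\sqrt\pi}\,\frac{\sigma_n\vol(h)}{(4\pi)^{n/2}}\,a^n,
\qquad
\sigma_n=\sum_{k<n/2}(-1)^k\binom{n-1}{k}\alpha_k^n>0 .
\]
In particular it is not constant on any interval.
\end{prop}

\begin{proof}
The integrand in Lemma \ref{erf} expands in half-odd-integer powers of $t$, so the finite part is invariant under rescaling of $t$. Up to a constant and a multiple of $\log a$, $\cA(a^2h)$ therefore equals
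\[
-\frac12\sum_{k<n/2}(-1)^k\fp\int_0^\infty\erf(a\alpha_k\sqrt t)\,\Theta_k(t)\frac{dt}{t}.
\]
This is analytic in $a$. Write $\Theta_k=\sum_{j=1}^{n/2}\beta_{k,j}t^{-j}+\widetilde\Theta_k$, where $\widetilde\Theta_k=O(\min(1,1/t))$. By Weyl's law, $\beta_{k,n/2}=\binom{n-1}{k}\vol(h)(4\pi)^{-n/2}$. The term $\widetilde\Theta_k$ contributes $O(\log a)$, and
\[
\fp\int_0^\infty\erf(b\sqrt t)\,t^{-j}\frac{dt}{t}=\frac{\Gamma(1/2-j)}{j\sqrt\pi}\,b^{2j}.
\]
This gives the leading term. Finally, $\sigma_n$ is the central difference of order $n-1$ of $y\mapsto\max(y,0)^n$ at zero. Hence
\[
\sigma_n=n!\int_{[-1/2,1/2]^{n-1}}\max(y_1+\dots+y_{n-1},0)\,dy>0 .\qedhere
\]
\end{proof}

\begin{thm}\label{nonexistence}
Let $(N,h)$ be any closed oriented Riemannian manifold of even dimension $n\ge2$, and let $0<\beta<1$. The metric
\[
g=dx^2+x^2\bigl(1+\beta\sin\log\log(e/x)\bigr)^2h
\]
on $M$ is of conical type, all its tangent cones are exact, and its analytic torsion does not exist.
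\end{thm}

\begin{proof}
The hypotheses of Corollary \ref{slow} are clear. The periodic function $f(v)=\cA((1+\beta\sin v)^2h)$ is not constant, by Proposition \ref{nonconstant}. With $Y=\log(e/\e)$, the mean in Corollary \ref{slow} is
\[
\frac1{Y-1}\int_1^Yf(\log y)\,dy=\widetilde f(\log Y)+o(1),\qquad
\widetilde f(v)=\int_{-\infty}^0e^wf(v+w)\,dw .
\]
The function $\widetilde f$ is periodic, and it is not constant because $\widetilde f+\widetilde f'=f$. So the mean has no limit.
\end{proof}

By Theorem \ref{final-even}, the same metric does have a torsion when $n$ is odd.

\begin{remark}\label{rem-log}
Choose $a_0$ at which the derivative $A_1$ of $a\mapsto\cA(a^2h)$ is nonzero, and let $g=dx^2+x^2(a_0+1/\log(e/x))^2h$. Then $\eta(x)=O(\log^{-2}(e/x))$, and \eqref{zeta-formula} gives
\[
T(g,s)=\tau+s\log T(M,g)-2A_1s^2\log s+O(s^2),\qquad s\downarrow0 .
\]
So the torsion exists although $T(g,s)$ is not meromorphic at zero.

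Proposition \ref{nonconstant} also shows that $\cC$ cannot be omitted from Theorem \ref{final-odd}. For a constant $b>0$, the metric $b^2dx^2+x^2h$ is, after a change of the radial variable, an exact cone over $b^{-2}h$ near the tip. By Proposition \ref{exact-tip} and Corollary \ref{selfsimilar}, $\cC=\cA(b^{-2}h)-\cA(h)$.
\end{remark}

It remains to show that $\kappa$ must be positive.

\begin{thm}
For every even $n\ge2$ there is a metric over the torus $N=T^n$ which satisfies \textup{(C1)}, satisfies the inequality in \textup{(C2)} with $\kappa=0$, and whose relative Laplacian on $M$ has zero in its essential spectrum.
\end{thm}

\begin{proof}
Write $T^n=T^2\times T^{n-2}$. On the first factor use local linear coordinates $y_1,y_2$ along the eigenlines of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. With $v=-\log x$, put
\[
g=dx^2+x^2\bigl(e^{-\beta(v)}dy_1^2+e^{\beta(v)}dy_2^2+dy_3^2+\dots+dy_n^2\bigr).
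\]
Here $|\beta'|\le1$, all higher derivatives of $\beta$ are bounded, and $\beta=0$ for $v\le0$. The automorphism of $T^2$ defined by the matrix shifts $\beta$ by a nonzero constant, so its powers give (C1). Norms of parallel forms change by at most the factor $(x'/x)^{1/2}$. This gives (C2) with $\kappa=0$.

Consider the $n/2$-forms $u=f(v)\,dy_1\wedge dy_3\wedge\dots\wedge dy_{n/2+1}$, with $f$ Lipschitz and compactly supported in $(0,\infty)$. For $n=2$ this means $u=f(v)\,dy_1$. They lie in $\dom(D)$ and are coclosed. Up to a common constant factor,
\[
\|u\|^2=\int f^2e^{\beta-v}\,dv,\qquad \|du\|^2=\int f'^2e^{\beta+v}\,dv .
\]
Take three consecutive intervals $I_1,I_2,I_3$, separated by transition intervals of length one. Let $\beta'=-1$ on $I_1$ and $I_3$, and $\beta'=1$ on $I_2$. Let $f$ rise linearly from $0$ to $1$ on $I_1$, fall linearly to $0$ on $I_3$, and equal $1$ in between. Then
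\[
\|du\|^2=\frac{A}{|I_1|}+\frac{A'}{|I_3|},\qquad \|u\|^2\ge B\,|I_2| .
\]
The positive numbers $A$ and $B$ do not depend on $|I_2|$ or $|I_3|$, and $A'$ does not depend on $|I_3|$. Choosing first $|I_2|$ and then $|I_3|$ large makes $\|Du\|/\|u\|$ as small as we wish. Repeating this on successive stretches of the $v$-axis gives an orthonormal sequence $u_j$ with $\|Du_j\|\to0$.
\end{proof}

\section{References}

\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{2mm}

[ARS] P. Albin, F. Rochon, D. Sher, \emph{A Cheeger--M\"uller theorem for manifolds with wedge singularities}, arXiv:1807.02178.

[AS] D. Adams, L. Simon, \emph{Rates of asymptotic convergence near isolated singularities of geometric extrema}, Indiana Univ. Math. J. 37, 225--254 (1988).

[BL] J. Br\"uning, M. Lesch, \emph{K\"ahler--Hodge theory for conformal complex cones}, Geom. Funct. Anal. 3, 439--473 (1993).

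[BM1] J. Br\"uning, X. Ma, \emph{An anomaly formula for Ray--Singer metrics on manifolds with boundary}, Geom. Funct. Anal. 16, 767--837 (2006).

[BM2] J. Br\"uning, X. Ma, \emph{On the gluing formula for the analytic torsion}, Math. Z. 273, 1085--1117 (2013).

[CGT] J. Cheeger, M. Gromov, M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Diff. Geom. 17, 15--53 (1982).

[Ch1] J. Cheeger, \emph{Analytic torsion and the heat equation}, Ann. of Math. 109, 259--322 (1979).

[Ch2] J. Cheeger, \emph{On the Hodge theory of Riemannian pseudomanifolds}, Proc. Sympos. Pure Math. 36, 91--146 (1980).

[Ch3] J. Cheeger, \emph{Spectral geometry of singular Riemannian spaces}, J. Diff. Geom. 18, 575--657 (1983).

[CN] T. H. Colding, A. Naber, \emph{Characterization of tangent cones of noncollapsed limits with lower Ricci bounds and applications}, Geom. Funct. Anal. 23, 134--148 (2013).

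[Dar] A. Dar, \emph{Intersection R-torsion and analytic torsion for pseudomanifolds}, Math. Z. 194, 193--216 (1987).

[HS1] L. Hartmann, M. Spreafico, \emph{The analytic torsion of the finite metric cone over a compact manifold}, arXiv:1308.5455.

[HS2] L. Hartmann, M. Spreafico, \emph{Intersection torsion and analytic torsion of spaces with conical singularities}, arXiv:2001.07801.

[Ko] J. Korevaar, \emph{Tauberian theory. A century of developments}, Springer (2004).

[Lu1] U. Ludwig, \emph{An extension of a theorem by Cheeger and M\"uller to spaces with isolated conical singularities}, Duke Math. J. 169, 2501--2570 (2020).

[Lu2] U. Ludwig, \emph{Bismut--Zhang theorem and anomaly formula for the Ray--Singer metric for spaces with isolated conical singularities}, preprint.

[MaV] R. Mazzeo, B. Vertman, \emph{Analytic torsion on manifolds with edges}, Adv. Math. 231, 1000--1040 (2012).

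[Mu] W. M\"uller, \emph{Analytic torsion and R-torsion of Riemannian manifolds}, Adv. Math. 28, 233--305 (1978).

[MV] W. M\"uller, B. Vertman, \emph{The metric anomaly of analytic torsion on manifolds with conical singularities}, Comm. Partial Diff. Eq. 39, 146--191 (2014), arXiv:1004.2067.

[RS] D. B. Ray, I. M. Singer, \emph{R-torsion and the Laplacian on Riemannian manifolds}, Adv. Math. 7, 145--210 (1971).

[V1] B. Vertman, \emph{Analytic torsion of a bounded generalized cone}, Comm. Math. Phys. 290, 813--860 (2009), arXiv:0808.0449.

[V2] B. Vertman, \emph{The metric anomaly of analytic torsion at the boundary of an even dimensional cone}, arXiv:1004.2069.

[Wi] K.-O. Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math. 5, 299--308 (1971).

\endgroup

\end{document}
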